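\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\pay}{\mathrm{payoff}}
\newcommand{\MPi}{\underline{\mathrm{MP}}}
\newcommand{\MPs}{\overline{\mathrm{MP}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\SigP}{\ensuremath{\Sigma_2^{\mathsf P}}}
\newcommand{\PMP}{\ensuremath{\mathsf{P}^{\mathrm{MP}}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\Zero}{\mathit{Zero}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\Run}{\mathit{Run}}

\title{The Exact Complexity of Robust Equilibria\\ in Mean-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of deciding whether a concurrent mean-payoff game has a pure $(k,t,r)$-robust equilibrium, for every fixed number $n$ of players and all coalition sizes $k$ and $t$.
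The problem was known to be \PSPACE-complete, by a reduction in which $n$ and $k$ grow with the input.
We show that it is \SigP-complete whenever $1\le k,t\le n-1$, and so already for two players.
Resilience alone is \NP-complete and immunity alone is \coNP-complete, except in boundary cases that reduce to ordinary mean-payoff games.
We also give the full classification for tolerance $r=0$.
The lower bounds come from a construction which shows that mean-payoff games are \coNP-complete already in dimension two.
For randomised strategies, we lower from three to two the number of players needed for undecidability, even for Nash equilibria in terminal-reward games.
\end{abstract}

\section{Introduction}

When the components of a system have goals of their own, it is natural to require that their prescribed behaviour be an equilibrium of the game they play.
A Nash equilibrium~\cite{Nash} only guards against one selfish component.
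The robust equilibria of Abraham, Dolev, Gonen and Halpern~\cite{ADGH} give two stronger guarantees.
They are \emph{resilient}: no member of a coalition of at most $k$ players gains from a joint deviation.
They are \emph{immune}: a deviation of at most $t$ players does not harm the others.

Brenguier~\cite{Bre} studied these equilibria in concurrent mean-payoff games, and allowed harm up to a tolerance $r$.
His main theorem is that their existence in pure strategies is \PSPACE-complete.
The lower bound needs a number of players, and a coalition size, proportional to the number of variables of a formula.
It leaves open the complexity for few players and for small coalitions.
We settle both questions.

\paragraph*{Example}
Two clients share a server, and a protocol promises each of them a throughput $p$.
If the first client leaves the protocol, the second can either keep the server running, which gives $1$ to both, or block it, which gives $0$ to both.
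Always blocking is best for resilience, and never blocking is best for immunity.
To obtain both, the server must run for a fraction of the time between $p-r$ and $p$.
The promise thus constrains the reaction from both sides.
Our main lower bound exploits this: the binary digits of $p$ will be the existential variables of a formula.

\paragraph*{Related works}
Ummels and Wojtczak~\cite{UW} showed that the existence of a pure Nash equilibrium is \NP-complete when the number of players is part of the input.
Brenguier~\cite{Bre} reduces robust equilibria to multidimensional mean-payoff games.
Deciding the winner of such a game is \coNP-complete~\cite{VCDHRR}, and deciding whether some threshold in a given polyhedron can be ensured is \SigP-complete~\cite{BR}.
In fixed dimension, both problems are polynomial for polynomially bounded weights~\cite{CV,BR}.
We know of no earlier hardness result for them in fixed dimension with binary weights and unrestricted strategies.
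Our construction uses the hyperplane view of Chatterjee and Velner~\cite{CV} and Blackwell's approachability argument~\cite{Bla}.

For randomised strategies, the existence of a Nash equilibrium was shown undecidable for fourteen players in~\cite{UW}, and for three players by Bouyer, Markey and Stan~\cite{BMS}.
Three is the smallest number we know of in the literature.
From~\cite{UW} we borrow the use of a subgame without equilibrium to constrain payoffs.
The idea of simulating computations by equations over sets of numbers, with union and intersection, comes from Je\.z and Okhotin~\cite{JO}.

\paragraph*{Contributions}
Let \PMP{} be the class of problems solvable in polynomial time with an oracle for one-dimensional mean-payoff games.
It is contained in $\NP\cap\coNP$~\cite{ZP}.
It equals $\mathsf P$ by the recent polynomial algorithm of OpenAI for these games (see~\cite{Com}), on which our proofs do not depend.

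\begin{theorem}\label{thm:fixed}
Fix $n\ge2$, $0\le k\le n$ and $0\le t\le n-1$.
For pure strategies, the robustness problem on $n$-player games has the following complexity.
\begin{center}\small
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\toprule
 & $k=0$ & $k=1$ & $2\le k\le n-1$ & $k=n$\\
\midrule
$t=0$ & trivial & in \PMP & \NP-complete & in \PMP\\
$1\le t\le n-2$ & \coNP-complete & \SigP-complete & \SigP-complete & \coNP-complete\\
$t=n-1$ & in \PMP & \SigP-complete & \SigP-complete & in \PMP\\
\bottomrule
\end{tabular}
\end{center}
If $r$ is fixed to $0$, the table holds with two changes: the problem is \coNP-complete when $k\le n-1$ and $k+t\ge n$, and it is in \PMP{} when $k=n$.
\end{theorem}

When $n$ is unbounded, the encoding matters.
Call a game \emph{uniform} if all players have the same set of at least two actions in every state.
Games are defined in this way in~\cite{Bre}, but the \PSPACE{} lower bound there needs a table in which players without a choice take no space.

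\begin{theorem}\label{thm:free}
Consider pure strategies, and let $n$ be part of the input.
\begin{enumerate}
\item For fixed $k$ and $t$, the robustness problem is \NP-complete if $k\ge1$ and $t=0$, \coNP-complete if $k=0$ and $t\ge1$, and \SigP-complete if $k,t\ge1$.
\item On uniform games, with $k$ and $t$ in the input, it is \SigP-complete.
\item On arbitrary games, with $t$ in the input, it is \PSPACE-complete for every fixed $k$.
\end{enumerate}
All three statements also hold when $r$ is fixed to $0$.
\end{theorem}

\begin{theorem}\label{thm:undec}
For randomised strategies, the robustness problem is undecidable for $n=2$, $k=1$ and $t=0$, even if all weights outside sinks are zero.
\end{theorem}

Two players is optimal, since a single player always has an optimal strategy.
The Nash case $(k,t)=(1,0)$ of Theorems~\ref{thm:fixed} and~\ref{thm:free} is due to~\cite{UW}.
The \SigP{} upper bound follows readily from~\cite{Bre,BR}, and the \PSPACE{} upper bound is that of~\cite{Bre}.
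We do not treat stationary strategies.

Section~\ref{sec:undec} gives the reduction for Theorem~\ref{thm:undec}.
The rest of the paper is about pure strategies.
Section~\ref{sec:dev} proves the upper bounds, Section~\ref{sec:two} encodes formulas in two-dimensional games, and Section~\ref{sec:hard} derives the lower bounds.
The proofs for Section~\ref{sec:undec}, and one reduction of Section~\ref{sec:hard}, are in the appendix.

\section{Definitions}

\subsection{Weighted concurrent games}

\paragraph{\bf Concurrent games.}
A \emph{game} $\G$ has a finite set $S$ of states, an initial state $s_0$, and players $1,\dots,n$ with weights $w_i\colon S\to\mathbb Z$.
In each state, each player has a finite nonempty set of actions.
A \emph{move} is a tuple $a$ of actions, one per player, and $\Tab(s,a)$ is the successor of $s$ under $a$.
The input lists $\Tab$ explicitly, and numbers are written in binary.
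A \emph{sink} is a state that is its own only successor.
In our constructions, a player whose choice is not mentioned has a single action.

\paragraph{\bf Plays and strategies.}
A \emph{play} $\rho$ is an infinite sequence of states and moves that respects $\Tab$, and a \emph{history} is a prefix ending in a state.
We write $\MPi_w(\rho)$ and $\MPs_w(\rho)$ for the limit inferior and the limit superior of the average of $w$ along $\rho$, and set $\pay_i(\rho)=\MPi_{w_i}(\rho)$.
A \emph{strategy} maps histories to distributions over actions.
It is \emph{pure} if it never randomises.
The payoff of a strategy profile is its expected payoff.

\subsection{Equilibria notions}

\paragraph{\bf Robust equilibria~\cite{ADGH,Bre}.}
Let $0\le k\le n$, $0\le t\le n-1$, and let $r\ge0$ be rational.
A profile $\sigma$ with payoff vector $p$ is a \emph{$(k,t,r)$-robust equilibrium} if, whenever a coalition $C$ changes its strategies:
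\begin{itemize}
\item if $|C|\le k$, every $i\in C$ receives at most $p_i$ (resilience);
\item if $|C|\le t$, every $i\notin C$ receives at least $p_i-r$ (immunity).
\end{itemize}
Nash equilibria are the case $k=1$, $t=0$.

\paragraph{\bf Robustness problem.}
Given $\G$, $k$, $t$ and $r$, is there a $(k,t,r)$-robust equilibrium?

\smallskip
Duplicating an action does not change the answer for pure strategies.
In one direction, the players ignore which copy was used.
In the other, they read the prescribed action as the prescribed copy, and any other action as a fixed copy.
So for fixed $n$, every game can be made uniform in polynomial time.

\section{Undecidability}\label{sec:undec}

In this section there are two players, and strategies are randomised.
All states other than sinks have weights $(1,1)$.
Subtracting $1$ from all weights and clearing denominators gives a game of the form required by Theorem~\ref{thm:undec}.
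We name a sink by its weights, and write $[x]$ for $(x,4-x)$.
The two weights of a state will always sum to at most $4$.
Call a Nash equilibrium \emph{efficient} if its two payoffs sum to $4$, and put
\[
E(s)=\{1+1/x \mid x>0 \text{ is player 1's payoff in an efficient equilibrium from } s\}.
\]
Three kinds of states let us compute with these sets.
\begin{itemize}
\item \emph{Union of $s_1,\dots,s_e$.}
Each player names an index.
If both name $c$, play goes to $s_c$; otherwise it goes to $(0,0)$.
An empty union is the sink $(0,0)$.
\item \emph{Intersection of $s_1,s_2$.}
Player 2 names $c\in\{1,2\}$.
Simultaneously, player 1 either plays \texttt{go}, which leads to $s_c$, or guesses $c$.
A right guess leads to $(2,0)$ and a wrong one to $(-2,0)$.
\item \emph{Product of $s'$ by an integer $q\ge2$.}
With $d=1/(q-1)$, player 1 picks a row and player 2 a column of
$\left(\begin{smallmatrix}s'&[0]\\ {[-1]}&[d]\end{smallmatrix}\right)$.
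\end{itemize}

\begin{lemma}\label{lem:gadgets}
Consider a game, possibly with cycles, built from these states and the sink $[1/10]$.
Then $E(s)\subseteq[2,\infty)$ for all $s$, and $E([1/10])=\{11\}$.
For the three kinds of states, $E(s)$ equals $\bigcup_cE(s_c)$, $E(s_1)\cap E(s_2)$ and $q\cdot E(s')$ respectively.
\end{lemma}

Take a two-counter machine, started with both counters at zero.
Each transition increments a counter, decrements a positive counter, or checks that a counter is zero.
Halting is undecidable~\cite{Min}.
The \emph{code} of a finite run is $2^{a_1}3^{b_1}5^{a_2}7^{b_2}11^{e}$, where $a_c$ and $b_c$ count the increments and decrements of counter $c$, and $e-1$ counts the zero checks.
Consider the equations
\begin{align*}
\Zero_1&=\{11\}\cup11\,\Zero_1\cup6\,\Zero_1\cup5\,\Zero_1\cup7\,\Zero_1,&
\Pos_1&=2\,\Zero_1\cup2\,\Pos_1,\\
\Zero_2&=\{11\}\cup11\,\Zero_2\cup35\,\Zero_2\cup2\,\Zero_2\cup3\,\Zero_2,&
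\Pos_2&=5\,\Zero_2\cup5\,\Pos_2 .
\end{align*}
For each control location $l'$, add an equation expressing $\Run_{l'}$ as a union.
The union contains $\{11\}$ if $l'$ is initial, and one term for each transition from a location $l$ to $l'$:
\begin{center}
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c}
 & increment & decrement & zero check\\
counter 1 & $2\,\Run_l$ & $3(\Run_l\cap\Pos_1)$ & $11(\Run_l\cap\Zero_1)$\\
counter 2 & $5\,\Run_l$ & $7(\Run_l\cap\Pos_2)$ & $11(\Run_l\cap\Zero_2)$
\end{tabular}
\end{center}
Turn each subexpression into a state, and let $s_{\rm halt}$ be the state of $\Run_l$ for the halting location $l$.

\begin{lemma}\label{lem:halt}
The machine halts if and only if $E(s_{\rm halt})\ne\varnothing$.
\end{lemma}

It remains to force efficiency and $x>0$.
We use the classical hide-or-run game $\mathcal R$~\cite{Eve,AHK}.
A \emph{runner} hides or runs, while a \emph{thrower} waits or throws.
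The game repeats after (hide, wait) and ends in $(1,1)$ after (run, throw).
Otherwise it ends with $2$ for the runner and $0$ for the thrower.

The full game starts with four states.
In $s_0$, player 1 either enters $\mathcal R$ as the runner or goes on to $s_1$.
In $s_1$, player 2 either enters $\mathcal R$ as the runner or goes on to $s_2$.
In $s_2$, each player picks a bit.
Equal bits lead to $s_3$, and different bits lead to a copy of the game from $s_3$ with the players exchanged.
In $s_3$, player 1 either enters $\mathcal R$ as the thrower or goes on to $s_{\rm halt}$.

\begin{lemma}\label{lem:root}
This game has a Nash equilibrium if and only if $E(s_{\rm halt})\ne\varnothing$.
\end{lemma}

Lemmas~\ref{lem:halt} and~\ref{lem:root} prove Theorem~\ref{thm:undec}.

\section{Deviator Game}\label{sec:dev}

From now on, strategies are pure.
The \emph{deviators} of a play from a profile $\sigma$ are the players who at some point take an action other than the one $\sigma$ prescribes.
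A coalition can produce a play against $\sigma$ exactly when it contains these deviators.
So a profile with payoff $p$ is robust if and only if every play $\rho$ from $s_0$, with set of deviators $D$, satisfies
\begin{align}
\pay_i(\rho)&\le p_i &&\text{for all $i$ with } |D\cup\{i\}|\le k,\tag{R}\\
\pay_i(\rho)&\ge p_i-r &&\text{for all $i\notin D$, if } |D|\le t.\tag{I}
\end{align}

Brenguier's \emph{deviator game} is played by Eve and Adam on pairs $(s,D)$.
Eve proposes a move $a$, Adam chooses a move $a'$, and the next pair is $(\Tab(s,a'),D\cup\{i\mid a_i\ne a'_i\})$.
Eve's objective $\Omega(p)$ is that (R) and (I) hold for the final value of $D$, and that the payoff equals $p$ if $D$ stays empty.
Since $D$ is eventually constant, $\Omega(p)$ is a conjunction of conditions $\MPi_v\ge0$ and $\MPs_v\ge0$: the weight $v$ is set to $0$ wherever its constraint does not apply.
Condition (R) uses only $\MPs$.

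We merge all pairs with $|D|>\max(k,t)$ into one state that is winning for Eve.
A class of instances has \emph{few coalitions} if the resulting game has polynomial size.
This holds if $n$ is fixed or if $k$ and $t$ are fixed.
It also holds for uniform games, whose table has at least $2^n$ entries.

We use the following known results.
\begin{description}
\item[(F1)]\cite[Sections~4 and~5]{Bre}
There is a robust equilibrium with payoff $p$ if and only if Eve wins $\Omega(p)$ from $(s_0,\varnothing)$.
If this holds for some $p$, it holds for a rational $p$ of polynomial size.
\item[(F2)]\cite{VCDHRR}
Deciding whether Eve wins a conjunction of $\MPi$ and $\MPs$ conditions in a turn-based game is in \coNP.
With only $\MPs$ conditions it is in $\NP\cap\coNP$.
\item[(F3)]\cite{UW}
Given a graph with several weights and bounds in $\mathbb Q\cup\{\pm\infty\}$, one can decide in polynomial time whether some path from a given vertex has its $\MPi$ vector between the bounds.
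\item[(F4)]\cite{EM,Karp,ZP}
One-dimensional turn-based mean-payoff games have positional optimal strategies, and their values are computable with an oracle for deciding the winner.
Extremal cycle means are computable in polynomial time.
In particular, the values have polynomial certificates.
\end{description}

Call a move $a$ at $s$ \emph{$p$-safe} if, for every $a'\ne a$, Eve wins $\Omega(p)$ from $(\Tab(s,a'),\{i\mid a_i\ne a'_i\})$.
By (F1) and prefix independence, a robust equilibrium with payoff $p$ exists if and only if some play from $s_0$ has payoff $p$ and uses only $p$-safe moves.

\begin{lemma}\label{lem:upper}
With few coalitions, the robustness problem is in \SigP.
It is in \NP{} if $t=0$.
It is in \coNP{} if $k=0$, if $k=n$, or if $r=0$ and $k+t\ge n$.
\end{lemma}

\begin{proof}
For the \SigP{} bound, guess $p$ by (F1) and apply (F2).

\emph{Case $t=0$.}
Only (R) matters once $D\neq\varnothing$, so $p$-safety is in \NP{} by (F2).
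Guess $p$ and a set of moves with certificates of safety, and apply (F3).

\emph{Case $k=n$.}
The coalition of all players can produce any play.
So $p$ must be the vector $p^{\max}$, where $p_i^{\max}$ is the largest mean of $w_i$ on a reachable cycle.
Compute it and apply (F2).

\emph{Case $r=0$, $k+t\ge n$.}
Here $k\ge1$.
For each player $i$, fix a coalition $C\ni i$ of size $k$.
Its complement has size at most $t$.
Consider the turn-based game in which $C$ announces its actions, the others answer, and $C$ maximises the mean of $w_i$.
In a robust equilibrium, the strategies of $C$ secure at least $p_i$ by immunity, and those of the others concede at most $p_i$ by resilience.
So $p_i$ is the value of this game.
Non-existence is certified by these values, together with a certificate that Eve loses $\Omega(p)$.

\emph{Case $k=0$.}
Only (I) matters, so a $p$-safe move is $p'$-safe for every $p'\le p$.
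View moves as edges on $S$.
For a nonempty strongly connected set $Q$ of edges, let $\mu(Q)_i$ be the least mean of $w_i$ on a cycle of $Q$.
Every play that eventually stays in $Q$ has payoff at least $\mu(Q)$.
Some play in $Q$ has payoff exactly $\mu(Q)$: visit the $n$ minimising cycles in turn, and repeat each long enough to outweigh everything before it.

Call $Q$ \emph{good} if its edges are $\mu(Q)$-safe and it is reachable from $s_0$ by $\mu(Q)$-safe edges.
A good set yields an equilibrium.
Conversely, the edges that the outcome of an equilibrium uses infinitely often form a good set.

We certify that no good set exists as follows.
Let $F$ initially contain all edges.
While $F$ has a cycle, take a maximal strongly connected $Q\subseteq F$ and do one of two things:
\begin{itemize}
\item guess an edge of $Q$ that is not $\mu(Q)$-safe, and delete it from $F$;
\item guess edges that are not $\mu(Q)$-safe and that separate $s_0$ from $Q$ in the original graph, and delete $Q$ from $F$.
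\end{itemize}
Unsafety has polynomial certificates by (F2).
Accept when $F$ is acyclic.
If no good set exists, one of the two steps is always available, so the procedure can accept after polynomially many steps.
If $Q'\subseteq F$ is good and meets $Q$, then $Q'\subseteq Q$ and $\mu(Q')\ge\mu(Q)$.
The edges of $Q'$, and those of a path to it, are then $\mu(Q)$-safe.
So no step deletes an edge of $Q'$, and the procedure cannot accept.\qed
\end{proof}

\begin{lemma}\label{lem:easy}
For fixed $n$, the problem is in \PMP{} in the following cases:
$t=0$ and $k\in\{0,1,n\}$; $t=n-1$ and $k\in\{0,n\}$; $k=n$ and $r=0$.
\end{lemma}

\begin{proof}
For $k=t=0$ every profile is robust.
For $k=n$ we have $p=p^{\max}$, and (R) holds on every play.
By (F3) it is then enough to compute the $p$-safe moves.
If $t=0$, all moves are safe.

\emph{Case $k=1$, $t=0$} (as in~\cite{UW}).
Let $v_i(s)$ be the value of the game in which the other players announce their actions, and $i$ answers and maximises $w_i$.
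Eve wins from $(s,\{i\})$ if and only if $v_i(s)\le p_i$.
Enumerate the at most $(|S|+1)^n$ vectors $c$ with $c_i\in v_i(S)\cup\{-\infty\}$.
For each, use (F3) to look for a play with $c$-safe moves and payoff at least $c$.

\emph{Case $t=n-1$, $k\in\{0,n\}$.}
Now let $v_i(s)$ be the value of the game in which $i$ announces an action and maximises $w_i$, and the others answer.
For $D\ne\varnothing$, Eve wins from $(s,D)$ if and only if $v_i(s)\ge p_i-r$ for all $i\notin D$.
The condition is necessary, because Adam may follow Eve's proposal for $i$ alone.
It is sufficient, because Eve may let each player follow its own optimal strategy.
This settles $k=n$.
For $k=0$, enumerate the vectors $c$ with $c_i\in(v_i(S)+r)\cup\{+\infty\}$, and look for a play with $c$-safe moves and payoff at most $c$.

\emph{Case $k=n$, $r=0$.}
No reachable cycle is positive for $w_i-p_i$, so the partial sums of this weight are bounded above.
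Hence $\MPi_{w_i}\ge p_i$ holds for all $i\notin D$ if and only if $\MPi_v\ge0$, where $v=\sum_{i\notin D}(w_i-p_i)$.
Safety is thus decided by a one-dimensional game, with this weight when $|D|\le t$ and weight $0$ otherwise.\qed
\end{proof}

\section{Two-dimensional mean-payoff objectives}\label{sec:two}

Let $\Phi=\exists x_1\dots x_m\,\forall y_1\dots y_\ell\ \varphi$, where $\varphi$ is built from literals with $\wedge$ and $\vee$.
Deciding whether $\Phi$ is true is \SigP-hard.
It is \NP-hard for $\ell=0$ and \coNP-hard for $m=0$.
Put $N=2^m-1$, and associate with $x\in\{0,1\}^m$ the integer $X=\sum_jx_j2^{m-j}$.

We build a turn-based game $\Hg$ between Eve and Adam, with two weights $(h_1,h_2)$.
The digits of Eve's threshold will encode $x$.
The direction in which Adam pushes the average will encode $y$.

\subsection{Construction}

The game has components $C_{i,b}$, for $1\le i\le m$ and $b\in\{0,1\}$, and a main component $M$ in which it starts.
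Each component is a finite acyclic game that is played over and over, and one traversal is a \emph{round}.
Some edges leave to the start of another component.
From $C_{i,b}$ they only lead to components $C_{j,b'}$ with $j<i$, so every play ends up in one component.

\paragraph{\bf Claims.}
In a \emph{claim for digit $j$}, Eve picks $b\in\{0,1\}$.
Adam may \emph{challenge} the claim by moving to $C_{j,b}$.
Otherwise the round continues with reward $2^{m-j}(b,1-b)$.

\paragraph{\bf The component $C_{i,b}$.}
A round consists of claims for the digits $1,\dots,i-1$, followed by the reward $2^{m-i}(b,1-b)+(2^{m-i}-1)(1,1)$.
Let $X^-$ and $X^+$ be the least and greatest $m$-digit numbers that begin with the claimed digits followed by $b$.
The total reward of the round is then $(X^+,N-X^-)$.

\paragraph{\bf The component $M$.}
A round starts with claims for the digits $1,\dots,m$.
Play then descends the formula $\varphi$, with Eve choosing at disjunctions and Adam at conjunctions.
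The literals $x_j$ and $\neg x_j$ lead to $C_{j,1}$ and $C_{j,0}$.
The literals $y_j$ and $\neg y_j$ lead to states $P_j^+$ and $P_j^-$, defined as follows.
\begin{itemize}
\item $P_1^\pm$ gives reward $\pm2^\ell(1,-1)$, and the round ends.
\item For $j\ge2$, $P_j^+$ gives reward $-2^{\ell-j+1}(1,1)$, and Eve moves to $P_{j-1}^+$ or $P_{j-1}^-$.
\item For $j\ge2$, $P_j^-$ gives reward $+2^{\ell-j+1}(1,1)$, and Adam moves to $P_{j-1}^+$ or $P_{j-1}^-$.
\end{itemize}

\paragraph{\bf Discarding.}
At the end of any round, Eve may take an extra reward $(-K,0)$, where $K=2^{m+\ell+1}$.

\smallskip
To obtain the weights, put each reward on a state, pad all rounds to a common length $\Lambda$ with states of weight zero, and multiply the rewards by $\Lambda$.
Mean payoffs are then average rewards per round.
The construction takes polynomial time.

\subsection{Correctness}

A \emph{direction} is a vector $\theta\ge0$ with $\theta_1+\theta_2=1$.
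Define
\[
f_1(\theta)=2^\ell(\theta_1-\theta_2),\qquad
f_j(\theta)=|f_{j-1}(\theta)|-2^{\ell-j+1}\quad(2\le j\le\ell).
\]

\begin{lemma}\label{lem:fold}
In the finite game from $P_j^\pm$ in which Eve maximises the scalar product of $\theta$ with the total reward, the value is $\pm f_j(\theta)$.
For every $y\in\{0,1\}^\ell$, there is a direction $\theta$ such that $f_j(\theta)\ge1$ whenever $y_j=1$, and $f_j(\theta)\le-1$ whenever $y_j=0$.
\end{lemma}

\begin{proof}
The first statement follows by induction, since $\max(f,-f)=|f|$ and $\min(f,-f)=-|f|$.
For the second, put $\epsilon_j=2y_j-1$, $g_\ell=\epsilon_\ell$, and $g_{j-1}=\epsilon_{j-1}(g_j+2^{\ell-j+1})$.
Downward induction gives $1\le\epsilon_jg_j\le2^{\ell-j+1}-1$.
As $|g_1|<2^\ell$, some direction has $f_1(\theta)=g_1$.
Then $f_j(\theta)=g_j$ for all $j$.\qed
\end{proof}

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item If $\varphi(x,y)$ holds for all $y$, then Eve can ensure
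$\MPi_{h_1}=\MPs_{h_1}=X$ and $\MPi_{h_2}\ge N-X$.
\item Let $u\in[0,N]^2$ with $u_1+u_2\ge N$.
If Eve can ensure $\MPi_{h_1}\ge u_1$ and $\MPs_{h_2}\ge u_2$, then $\Phi$ is true.
When $\ell=0$, it is enough that she can ensure $\MPs_{h_1}\ge u_1$ and $\MPs_{h_2}\ge u_2$.
\end{enumerate}
\end{lemma}

\begin{proof}[of 1]
Eve always claims the digits of $x$.
The \emph{surplus} of a round is its total reward, before discarding, minus $(X,N-X)$.
In $C_{i,x_i}$ the surplus is nonnegative.

In $M$, given a direction $\theta$, let $y_j=1$ exactly when $f_j(\theta)\ge0$.
Eve steers $\varphi$ to a literal that is true under $(x,y)$.
Either play leaves to some $C_{j,x_j}$, or Lemma~\ref{lem:fold} lets her obtain a surplus $g$ with $\theta\cdot g\ge0$.
So in every component she visits, and for every $\theta$, she can make a round either leave the component or satisfy $\theta\cdot g\ge0$.

She chooses $\theta$ as in Blackwell's argument~\cite{Bla}.
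Let $z$ be the sum of the surpluses and discards since the current component was entered.
Let $\Delta=\max(-z,0)$, taken coordinatewise.
She takes $\theta$ proportional to $\Delta$, or arbitrary if $\Delta=0$.
The norm of $\Delta$ is the distance from $z$ to the nonnegative quadrant, and $z+\Delta$ lies in that quadrant.
So after a round with surplus $g$, the new vector $\Delta'$ satisfies
\[
\|\Delta'\|^2\le\|g-\Delta\|^2\le\|\Delta\|^2+\|g\|^2 .
\]
She then discards exactly when $z_1\ge K$.
This does not change $\Delta'$, and it keeps $z_1<K$, because $g_1\le K$.
After $q$ rounds in the final component we thus have $\|\Delta\|=O(\sqrt q)$ and $z_1<K$.
The claim follows.\qed
\end{proof}

\begin{proof}[of 2]
Call $(j,b)$ \emph{valid} if Eve wins the given objective from the start of $C_{j,b}$.
The objective is prefix-independent and Adam can challenge, so a winning strategy makes only valid claims.
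The first round of $M$ therefore gives an $x$ such that all $(j,x_j)$ are valid.

We show by induction on $i$ that $(i,1-x_i)$ is not valid.
Suppose that $(i,b)$ is valid, and let Adam never challenge in $C_{i,b}$.
By the induction hypothesis, Eve claims $x_1,\dots,x_{i-1}$ in every round.
Each round thus yields at most $(X^+,N-X^-)$, where $X^\pm$ are defined by the prefix $x_1\dots x_{i-1}b$.
Hence
\[
X^-\le N-u_2\le u_1\le X^+ .
\]
The intervals $[X^-,X^+]$ for $b=0$ and $b=1$ are disjoint, so only one $b$ is valid.
For $i=m$ we have $X^-=X^+=X$, and so $u=(X,N-X)$.
This equality also holds if $m=0$, since then $N=0$.

Suppose that $\varphi(x,y)$ is false for some $y$.
In $M$, let Adam never challenge and always steer $\varphi$ to a false literal.
Eve's winning strategy claims $x$ in each round and collects $u$ from the claims.
The false literal cannot be an $x$-literal, since that would lead to a component that is not valid.
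For $\ell=0$ this is already a contradiction.

Otherwise take $\theta$ from Lemma~\ref{lem:fold}.
Every round reaches a state $P_j^\pm$ of value at most $-1$.
Adam can therefore make the scalar product of $\theta$ with the reward of each round at most $\theta\cdot u-1$.
This contradicts
$\theta\cdot u\le\theta_1\MPi_{h_1}+\theta_2\MPs_{h_2}\le\MPs_{\theta\cdot h}$.\qed
\end{proof}

Taking first $m=0$ and then general $m$, and using the upper bounds of~\cite{VCDHRR,BR}, we obtain a result about zero-sum games.

\begin{corollary}
In two-dimensional mean-payoff games with binary weights and $\MPi$ objectives, deciding whether Eve can ensure a given threshold is \coNP-complete.
Deciding whether she can ensure some threshold in a given polyhedron is \SigP-complete.
\end{corollary}

\section{Hardness}\label{sec:hard}

We now embed $\Hg$ in an $n$-player game.
All our games start with a \emph{gate}, where each player of a coalition $T\ni1$ chooses \texttt{open} or \texttt{pass}.
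If they all open, play enters the \emph{inner part}, which contains a copy of $\Hg$.
Otherwise it enters the \emph{outer part}.
In the intended equilibrium everybody passes, so a play in the inner part has $D\supseteq T$.

In $\Hg$, player 1 moves for Adam and player $n\notin T$ moves for Eve.
By \emph{pennies between $i$ and $j$} we mean a state where these two players each pick a bit.
Equal bits lead to $\Hg$, and different bits lead to a sink $Y$.
Weights that are not mentioned are $0$.
The integer $B$ exceeds $r+|w|$ for every weight $w$ that is not defined in terms of $B$.

The outer part of the first two reductions is a \emph{vote with quorum $\kappa>n/2$}.
It has two states $o_0,o_1$ and a sink $o_\bot$, and is entered at $o_0$.
In $o_0$ and $o_1$, every player votes $0$ or $1$.
Play goes to $o_b$ if $b$ has at least $\kappa$ votes, and to $o_\bot$ if neither value does.
To \emph{vote for $X$} is to follow a fixed periodic sequence in which $1$ has frequency $X/N$, whatever the others do.
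If $N=0$, the sequence is constantly $0$.

\subsection{Resilience and immunity together}

\begin{lemma}\label{lem:both}
Fix $1\le k,t\le n-1$.
The robustness problem is \SigP-hard.
With $r=0$, it is \SigP-hard if $k+t<n$, and \coNP-hard in all cases.
\end{lemma}

\begin{proof}
Let $\tau=\min(k,t)$ and $T=\{1,\dots,\tau\}$.
Only players $1$ and $n$ have nonzero weights.
In the outer part their weights are equal: $0$ in $o_0$ and $N$ in $o_1$.
The remaining parameters are as follows.
\begin{itemize}
\item If $k+t<n$, then $r=0$ and $\kappa=n-\tau$.
Their weight in $o_\bot$ is $0$ if $k>t$, and $N$ otherwise.
\item If $k+t\ge n$, then $r=N$ and $\kappa=n$.
Their weight in $o_\bot$ is $0$.
\end{itemize}
In $\Hg$ we put $w_1=N-h_2$ and $w_n=h_1-r$.
The inner part depends on which of $k$ and $t$ is larger.
\begin{itemize}
\item If $k\le t$, it starts with pennies between $1$ and $n$, and $(w_1,w_n)=(-B,B)$ in $Y$.
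\item If $k>t$, it starts directly in $\Hg$.
In every state of $\Hg$, each player outside $T$ may also \emph{abort}, which sends play to a sink with $(w_1,w_n)=(-B,-B)$.
\end{itemize}
We show that a robust equilibrium exists if and only if $\Phi$ is true.
This proves the lemma, since $m=0$ gives $r=0$ in all cases.

\smallskip\noindent\fbox{Truth $\Rightarrow$ equilibrium.}
Let $x$ witness $\Phi$.
The players of $T$ pass, and everybody votes for $X$, so $p_1=p_n=X$.
In $\Hg$, player $n$ follows the strategy of Lemma~\ref{lem:core}(1).
If $k>t$, the players outside $T$ abort exactly when one of them has deviated earlier.
We check (R) and (I) for plays with $|D|\le\max(k,t)$.

In the outer part $|D|<\kappa$, so the deviators cannot elect the other value.
The payoff is therefore unchanged unless the play ends in $o_\bot$.
If $k+t\ge n$, the payoff $0$ in $o_\bot$ lies in $[X-r,X]$.
If $k+t<n$, reaching $o_\bot$ requires $|D|>\tau$.
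Then either $k>t$, only (R) applies, and the payoff is $0\le X$; or $k<t$, only (I) applies, and the payoff is $N\ge X$.

Now consider the inner part.
Whenever play stays in $\Hg$ and $n\notin D$, we have
\begin{equation}\label{eq:inner}
\pay_1=N-\MPs_{h_2}\le X,\qquad \pay_n=X-r .
\end{equation}
If $k\le t$, then (R) only applies when $D=T$, and only to players of $T$.
Condition (I) can only fail for player $n$, when $n\notin D$.
Both follow from~\eqref{eq:inner} or from the weights of $Y$.

If $k>t$ and $D=T$, nobody aborts, and~\eqref{eq:inner} gives (R) and (I).
If $k>t$ and $D\supsetneq T$, then (I) does not apply.
Since $|D|\le n-1$, some player is not a deviator.
This player is outside $T$ and aborts, unless play has already been aborted.
So (R) holds.

\smallskip\noindent\fbox{Equilibrium $\Rightarrow$ truth.}
Let $\sigma$ be a robust equilibrium with payoff $p$.
We first show that its outcome avoids the inner part.
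Suppose $k\le t$.
If the outcome enters $Y$, player 1 gains by changing bit, and if it enters $\Hg$, player $n$ does.
Suppose $k>t$.
If the outcome is aborted, player 1 gains by passing.
If it stays in $\Hg$, player $n$ can abort and lower the payoff of player 1 by more than $r$.

So the outcome is in the outer part, and $p_1=p_n\in[0,N]$.
Let $T$ open the gate.
Let player 1 match the bit of player $n$, if there are pennies, and then play arbitrarily in $\Hg$.
As $|T|\le t$, immunity gives $\pay_n\ge p_n-r$, so nobody aborts.
As $|T|\le k$, resilience gives $\pay_1\le p_1$.
Thus $\sigma_n$ induces a strategy of Eve that ensures $\MPi_{h_1}\ge p_n$ and $\MPs_{h_2}\ge N-p_1$.
By Lemma~\ref{lem:core}(2), $\Phi$ is true.\qed
\end{proof}

\subsection{Resilience alone}

\begin{lemma}\label{lem:res}
For fixed $2\le k\le n-1$ and $t=0$, the robustness problem is \NP-hard.
\end{lemma}

\begin{proof}
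Take $\ell=0$, $r=0$, $T=\{1,\dots,k\}$ and $\kappa=n$.
The weights $(w_1,w_2)$ are $(N,0)$ in $o_0$, $(0,N)$ in $o_1$, and $(0,0)$ in $o_\bot$.
The inner part starts with pennies between $1$ and $n$.
In $\Hg$ we put $(w_1,w_2)=(N-h_1,N-h_2)$.
In $Y$ we put $w_1=w_2=-B$ and $w_n=1$.

\smallskip\noindent\fbox{Truth $\Rightarrow$ equilibrium.}
The players of $T$ pass, everybody votes for $X$, and player $n$ plays as in Lemma~\ref{lem:core}(1).
Then $(p_1,p_2)=(N-X,X)$.
In the outer part, a deviation of at most $k$ players either leaves the payoff unchanged or leads to $o_\bot$.
In the inner part, (R) only applies when $D=T$, and only to players of $T$.
It holds in $Y$, and it holds in $\Hg$ by Lemma~\ref{lem:core}(1).

\smallskip\noindent\fbox{Equilibrium $\Rightarrow$ truth.}
The outcome avoids the inner part, since otherwise player $1$ or player $n$ gains by changing bit.
So $p_1,p_2\in[0,N]$ and $p_1+p_2\le N$.
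Let $T$ open the gate, and let player 1 match the bit of player $n$.
By resilience, $\sigma_n$ ensures $\MPs_{h_i}\ge N-p_i$ for $i=1,2$.
Lemma~\ref{lem:core}(2) applies.\qed
\end{proof}

\subsection{Immunity alone}

\begin{lemma}\label{lem:imm}
For fixed $1\le t\le n-2$ and $k\in\{0,n\}$, the robustness problem is \coNP-hard.
For $k=0$ this holds with $r=0$.
\end{lemma}

\begin{proof}
Take $m=0$ and $T=\{1,\dots,t\}$.
The outer part is a single sink with all weights $0$.
The inner part starts with pennies between $n-1$ and $n$.
The weights $(w_1,w_{n-1},w_n)$ are $(-r-1,\,h_1-r,\,h_2-r)$ in $\Hg$ and $(0,-B,-B)$ in $Y$.
If $k=0$, let $r=0$.
If $k=n$, let $r$ be the largest absolute weight of $\Hg$, so that no weight of the game is positive.
In both cases every profile with payoff $0$ is resilient.

\smallskip\noindent\fbox{Truth $\Rightarrow$ equilibrium.}
The players of $T$ pass, players $n-1$ and $n$ pick equal bits, and player $n$ plays as in Lemma~\ref{lem:core}(1).
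Then $p=0$.
In the inner part, (I) only applies when $D=T$, and then players $n-1$ and $n$ receive at least $-r$.

\smallskip\noindent\fbox{Equilibrium $\Rightarrow$ truth.}
Suppose the outcome enters the inner part, and let player $n-1$ change bit.
This lowers by more than $r$ the payoff of player $n$ if the outcome was in $\Hg$, and that of player $1$ if it was in $Y$.
So the outcome is in the outer part, and $p=0$.
When $T$ opens the gate, immunity excludes $Y$, and shows that $\sigma_n$ ensures $\MPi_{h_1}\ge0$ and $\MPi_{h_2}\ge0$.
Lemma~\ref{lem:core}(2) applies with $u=0$.\qed
\end{proof}

When $t$ may grow, immunity is as hard as resilience.
The following lemma adapts the reduction of~\cite[Section~7]{Bre}.

\begin{lemma}\label{lem:pspace}
With $n$ and $t$ in the input, the robustness problem is \PSPACE-hard for every fixed $k$ and $r=0$.
\end{lemma}

\begin{proof}[of Theorems~\ref{thm:fixed} and~\ref{thm:free}]
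For Theorem~\ref{thm:fixed}, the upper bounds are Lemmas~\ref{lem:upper} and~\ref{lem:easy}, and the lower bounds are Lemmas~\ref{lem:both}, \ref{lem:res} and~\ref{lem:imm}.

In items 1 and 2 of Theorem~\ref{thm:free} there are few coalitions, so Lemma~\ref{lem:upper} gives the upper bounds.
For the lower bounds in item 1, apply the three hardness lemmas with $n=k+t+2$; the case $(k,t)=(1,0)$ is in~\cite{UW}.
For item 2, apply Lemma~\ref{lem:both} with $(n,k,t)=(3,1,1)$ and make the game uniform.
Item 3 follows from Lemma~\ref{lem:pspace} and the algorithm of~\cite[Section~6]{Bre}.\qed
\end{proof}

\appendix

\section{Appendix for Section~3}

We use the following standard facts about a Nash equilibrium.
After any history of positive probability, the remaining profile is again an equilibrium.
It is efficient if the original one is, because the payoffs of every play sum to at most $4$.
Every first action played with positive probability gives its player the equilibrium payoff.
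Conversely, a profile is an equilibrium if no player gains by changing the first action, and the profile continues with an equilibrium after every first move that a single deviator can cause.

\begin{proof}[of Lemma~\ref{lem:gadgets}]
An efficient equilibrium almost surely ends in a sink of the form $[x']$, and all these sinks have $x'\le1$.
So player 1 receives at most $1$, which gives $E(s)\subseteq[2,\infty)$.
Clearly $E([1/10])=\{11\}$.
Below, $x\in(0,1]$ denotes the payoff of player 1 in an efficient equilibrium.

\emph{Union.}
In an efficient equilibrium the indices differ with probability $0$.
So both players surely name the same $c$, and the continuation from $s_c$ pays $x$.
Conversely, an efficient equilibrium from $s_c$ that pays $x$ extends to $s$, since naming another index gives $0$.

\emph{Intersection.}
In an efficient equilibrium player 1 surely plays \texttt{go}.
Player 2 uses both indices, for otherwise a guess would give player 1 the payoff $2>x$.
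Player 2 is therefore indifferent, and both continuations pay $x$.
Conversely, given two such continuations, let player 1 play \texttt{go} and player 2 mix uniformly.
A guess then gives $0<x$ in expectation.

\emph{Product.}
Let $\alpha$ and $\beta$ be the probabilities of the top row and of the left column.
If $\alpha=1$, the right column gives player 2 the payoff $4>4-x$.
If $\alpha=0$, the left column gives player 2 the payoff $5$.
So $0<\alpha<1$, and both rows give player 1 the payoff $x$.
The top row shows that $\beta>0$.
Let $y$ be the payoff of player 1 in the continuation from $s'$.
Then
\[
x=\beta y=-\beta+(1-\beta)d .
\]
Hence $y>0$ and $x=yd/(y+d+1)$.
Equivalently,
\[
1+\frac1x=\Bigl(1+\frac1d\Bigr)\Bigl(1+\frac1y\Bigr)=q\Bigl(1+\frac1y\Bigr).
\]
Conversely, take an efficient equilibrium from $s'$ that pays $y>0$, and define $x$ by this formula.
Put $\beta=x/y$ and $\alpha=1-x/d$, which both lie in $(0,1)$.
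Both rows give $x$ to player 1.
Since $\alpha y-(1-\alpha)=(1-\alpha)d=x$, both columns give $4-x$ to player 2.
So this is an efficient equilibrium from $s$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:halt}]
The equations have at most one solution in subsets of $[2,\infty)$.
Indeed, every variable on a right-hand side occurs under a product.
So the membership of a number $\nu$ is determined by the memberships of numbers at most $\nu/2$, and we can use induction on $\lfloor\log_2\nu\rfloor$.

One solution is as follows.
Among the numbers $2^{a_1}3^{b_1}5^{a_2}7^{b_2}11^e$ with $e\ge1$, let $\Zero_c$ consist of those with $a_c=b_c$, and $\Pos_c$ of those with $a_c>b_c$.
Let $\Run_l$ consist of the codes of the runs that end in $l$.
By Lemma~\ref{lem:gadgets}, the sets $E(s)$ also form a solution.
So $E(s_{\rm halt})$ is the set of codes of halting runs.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:root}]
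In $\mathcal R$ the payoffs always sum to $2$, and the runner gets at most $2$.
By running with probability $\varepsilon$ at each step, the runner secures $2-\varepsilon$ and holds the thrower to $\varepsilon$.
Against any strategy of the runner, the thrower can obtain a positive payoff: throw at the first step at which running has positive probability, and wait for ever if there is no such step.
In an equilibrium of $\mathcal R$ the runner would thus get $2$ and the thrower more than $0$.
So $\mathcal R$ has no equilibrium.

\smallskip\noindent\fbox{$\Rightarrow$}
An equilibrium enters the copies of $\mathcal R$ with probability $0$, so it surely visits $s_0$ and $s_1$.
There each player could secure $2-\varepsilon$ for any $\varepsilon>0$.
Both payoffs are therefore at least $2$, and the equilibrium is efficient.
By symmetry, we may assume that it reaches $s_3$ with positive probability.
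From there player 1 goes on to $s_{\rm halt}$, and receives a positive payoff, since entering $\mathcal R$ would give one.
Hence $E(s_{\rm halt})\ne\varnothing$.

\smallskip\noindent\fbox{$\Leftarrow$}
Take an efficient equilibrium from $s_{\rm halt}$ that pays $x\in(0,1]$ to player 1.
In $s_3$, player 1 goes on to it.
Should player 1 enter $\mathcal R$ instead, player 2 runs with probability $x$ at each step.
This is an equilibrium from $s_3$, and we use its mirror image in the exchanged copy.
In $s_2$ both players pick a uniform bit, so each receives $(x+4-x)/2=2$ with either bit.
In $s_0$ and $s_1$ they go on, as the runner cannot get more than $2$.\qed
\end{proof}

\begin{remark}
Theorem~\ref{thm:undec} also holds for uniform games.
Here actions must not be duplicated, since that would give the players a shared source of randomness.
Instead, let any additional action lead to a sink that pays $-2$ to each player who used one, and $2$ to a player who did not.
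Each player can secure $-1$ from every state other than a sink, so these actions are never played along an equilibrium.
The bounds used in the proofs above are unaffected.
\end{remark}

\section{Appendix for Section~6}

\begin{proof}[of Lemma~\ref{lem:pspace}]
Take a quantified Boolean formula with $m$ variables and a matrix in conjunctive normal form, and put $t=m+2$.
There are players $1$, $2$, $3$, and one player for each literal.
If needed, we add players with a single action and weight $0$, so that $n\ge k$.
The game starts with a gate for $T=\{1,2\}$, whose outer part is a sink with all weights $0$.

In the inner part, players 1 and 2 each pick a bit.
Equality of the bits decides which of two copies of the following arena is entered.
For each variable in turn, player 1 (if it is universal) or player 3 (if it is existential) picks its value.
The player of the literal made false then either moves to a \emph{good} sink or lets play continue.
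After the last variable, player 1 picks a clause and player 3 picks one of its literals.
The player of that literal moves to a good sink or to a \emph{bad} sink.

The weights $(w_1,w_2)$ are $(-1,0)$ throughout the first copy and $(0,-1)$ throughout the second.
We put $w_3=-1$ in the bad sinks, and all other weights are $0$.
At most two players have a choice in any state, so the table has polynomial size.

No immune profile has its outcome in the inner part: the player among $1$ and $2$ who receives $-1$ could change bit and harm the other.
A profile with its outcome in the outer part has payoff $0$, and is resilient because no weight is positive.
So we only have to decide whether such a profile can be immune.

\smallskip\noindent\fbox{Truth $\Rightarrow$ equilibrium.}
Let players 1 and 2 pass, and let the literal players always move to a good sink.
Let player 3 follow a winning strategy for the formula and pick a true literal at the end.
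In the inner part $D\supseteq\{1,2\}$, so (I) can only fail for player 3.
A play with $3\notin D$ that reaches a bad sink has as deviators players 1 and 2, the players of $m$ false literals, and the player of a true literal.
This makes more than $t$ deviators, so (I) holds.

\smallskip\noindent\fbox{Equilibrium $\Rightarrow$ truth.}
Suppose the formula is false, and fix a profile with payoff $0$.
Let players 1 and 2 open the gate, and let the players of the false literals continue.
Against the strategy of player 3, player 1 can falsify a clause and pick it.
The literal that player 3 picks is then false, and its player moves to the bad sink.
The deviators of this play are among players 1, 2 and the $m$ players of false literals.
So (I) fails for player 3.\qed
\end{proof}

\end{document}
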